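# Outside options and supply curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Curello, Sinander and Whitmeyer showed that, under mild conditions, one expected-utility preference is less risk-averse than another exactly when it arises from the other by adding a random outside option. I give a short, self-contained proof of their theorem in its full generality. Read one utility function as a firm's output and the other as its cost. The required outside option is then the firm's supply at a uniformly random price.

## 1 Introduction

People who take risks can often walk away from the result. A borrower can default, and a worker whose new job disappoints can quit. Such outside options cushion bad outcomes, and so encourage gambling.

Curello, Sinander and Whitmeyer (2025a, henceforth CSW) show that this force can account for any reduction in risk-aversion. Their main theorem concerns utility functions $u$ and $v$ on an arbitrary set of alternatives. Under boundedness and Lipschitz hypotheses, $u$ is less risk-averse than $v$ exactly when, up to a positive affine transformation, $u$ is the expected maximum of $v$ and an outside option whose distribution meets a positivity condition.

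Their proof works with a convex function $\phi$ such that $u=\phi\circ v$. At the outset, $\phi$ is defined only on the range of $v$, which may be a very irregular set. CSW extend $\phi$ to limit points and across gaps, select an extension with enough strict monotonicity, turn its derivative into a distribution function, and verify that this distribution works by differentiating under the integral sign. With its supporting results, the argument occupies five appendices (A, B, D, E and F).

In this paper, I give a proof in which $\phi$ never appears. Imagine a firm that can produce output $v(x)$ at cost $u(x)$. If $u$ is less risk-averse than $v$, then every alternative $x$ maximises profit at some price. I take the outside option to be the firm's supply at a uniformly random price, and the representation follows from a one-line calculation. Prices range over an interval however irregular the range of $v$ may be, so nothing needs extending. The opposite implication follows by comparing a lottery with a sure alternative at each realisation of the outside option. Beyond basic integration, the only fact used is that a convex function is the integral of its increasing derivative.

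### 1.1 Related literature

The theorem is due to CSW, and theirs is the only earlier proof that I know of. Their Remark 3 outlines a second argument, which they describe as having gaps. It also starts from $\phi$, and then invokes Choquet's theorem.

My ingredients are classical. The comparison of slopes with which the proof begins is Pratt's (1964), and I derive it from a two-point lottery, as CSW do. Passing from that comparison to a supporting price is the idea behind the diffidence theorem of Gollier and Kimball (2018); see also Curello, Sinander and Whitmeyer (2025b) on the link between slope comparisons and single-crossing. Whitmeyer (2026) uses a similar multiplier for growth-optimal portfolios, and also treats outside options one realisation at a time.

That supply is the derivative of profit is Hotelling's (1932) lemma. That convex conjugation exchanges integrated distribution functions with integrated quantile functions is also well known: see Ogryczak and Ruszczyński (2002), Gushchin and Borzykh (2017), and especially Rockafellar and Royset (2014), who study the map $\ell\mapsto\mathbf E\max\{\ell,K\}$ and its conjugate. What I add is the observation that the conjugate can be formed directly from $u$ and $v$, and that doing so removes the need for all of CSW's auxiliary results.

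### 1.2 Roadmap

Section 2 collects definitions. Section 3 states the theorem, explains the construction and records two by-products. The complete proof is in appendix A, and the by-products are proved in appendix B.

## 2 Setup and background

Fix a non-empty set $X$ of alternatives, and let $\Delta^0(X)$ be the set of finitely supported lotteries over $X$. 'Increasing' is always meant weakly.

For a non-empty $A\subseteq\mathbf R$, write $a:=\inf A$ and $b:=\inf(A\setminus\{a\})$, with $\inf\varnothing=+\infty$. CSW's modified infimum (their Definition 1) can be written as

$$
\underline{\inf}\,A:=\begin{cases}a&\text{if }b\in A\\ b&\text{if }b\notin A.\end{cases}
$$

In both cases, every element of $A$ other than $a$ strictly exceeds $\underline{\inf}\,A$.

### 2.1 Comparative risk attitude

Let $u,v:X\to\mathbf R$. Following Yaari (1969), call $u$ *less risk-averse than* $v$ if $u(x)\ge(>)\int u\,\mathrm dp$ implies $v(x)\ge(>)\int v\,\mathrm dp$, for all $x\in X$ and $p\in\Delta^0(X)$. This is a pair of implications, one weak and one strict. Taking contrapositives gives the equivalent pair

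$$
\int v\,\mathrm dp\ge(>)\;v(x)\quad\Longrightarrow\quad\int u\,\mathrm dp\ge(>)\;u(x).\tag{1}
$$

### 2.2 Extended CDFs

An outside option is a random variable $K$ with values in $[-\infty,+\infty)$, the value $-\infty$ meaning that no option is on offer. Its *extended CDF* is $F(k):=\mathbf P(K\le k)$ for $k\in\mathbf R$. The integral $\int h\,\mathrm dF$ means $\mathbf E\,h(K)$, and so includes any mass at $-\infty$.

### 2.3 Convex functions

Let $g:[0,1]\to(-\infty,+\infty]$ be a pointwise supremum of affine functions, with $g(1)<+\infty$. Being convex, $g$ is finite precisely on an interval containing $1$. For $t\in[0,1)$, define its right-hand derivative by

$$
g^+(t):=\inf_{r\in(t,1]}\frac{g(r)-g(t)}{r-t}\quad\text{if }g(t)<+\infty,
$$

and put $g^+(t):=-\infty$ otherwise. It is a textbook fact that $g^+:[0,1)\to[-\infty,+\infty)$ is increasing and that

$$
\int_s^1 g^+(t)\,\mathrm dt=g(1)-g(s)\quad\text{whenever }g(s)<+\infty.\tag{2}
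$$

(See Rockafellar, 1970, section 24. Convexity places the slope of $g$ between any $t<r$ in $[s,1)$ between $g^+(t)$ and $g^+(r)$. Summing over fine partitions gives the integral formula on compact subintervals of $(s,1)$. It extends to the endpoints because $g$ is continuous on $[s,1]$, being upper semi-continuous by convexity and lower semi-continuous as a supremum.)

## 3 Revealed risk attitude

The construction is easiest to see with three alternatives.

**Example 1.** Let $v$ take the values $0,1,2$, and let the corresponding values of $u$ be $0,\tfrac13,1$. A firm that maximises $t\,v(x)-u(x)$ supplies output $0$ at prices $t<\tfrac13$, output $1$ at prices between $\tfrac13$ and $\tfrac23$, and output $2$ at higher prices. If the price is uniform on $[0,1)$, then supply $K$ is uniform on $\{0,1,2\}$. The three values of $\mathbf E\max\{v(x),K\}$ are $1,\tfrac43,2$, which are the values of $u+1$.

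**Theorem 1** (CSW, Theorem 1)**.** Let $X$ be a non-empty set, and let $u,v:X\to\mathbf R$ be bounded above. Suppose that for some $L\in[0,+\infty)$, $|u(x)-u(y)|\le L\,|v(x)-v(y)|$ for all $x,y\in X$. Then the following are equivalent:

(a) $u$ is less risk-averse than $v$.

(b) For some $\alpha>0$, some $\beta\in\mathbf R$ and some extended CDF $F$ that is strictly positive on $(\underline{\inf}\,v(X),+\infty)$,

$$
\alpha u(x)+\beta=\int\max\{v(x),k\}\,F(\mathrm dk)\quad\text{for all }x\in X.
$$

*Sketch proof that (a) implies (b).* Scale $u$ so that $L=1$. Let $g(t):=\sup_y[t\,v(y)-u(y)]$ be the firm's profit at price $t$, and let $K:=g^+$ be its supply. By (a), any given $x$ is optimal at some price $s\in[0,1]$. Supply is at most $v(x)$ at lower prices and at least $v(x)$ at higher ones, so

$$
\int_0^1\max\{v(x),K(t)\}\,\mathrm dt=s\,v(x)+g(1)-g(s)=u(x)+g(1).
$$

The full proof (appendix A) exhibits the price $s$, checks finiteness and positivity, and establishes the converse.

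**Remark 1.** The proof shows exactly what regularity is needed. For arbitrary $u,v:X\to\mathbf R$, property (b) holds if and only if (a) holds and there is an $\alpha>0$ such that

$$
\sup_{x\in X}\,[v(x)-\alpha u(x)]<+\infty\quad\text{and}\quad\alpha|u(x)-u(y)|\le|v(x)-v(y)|\ \text{ for all }x,y\in X.\tag{3}
$$

Neither $u$ nor $v$ need be bounded. The two conditions in (3) correspond to the 'inflationary' and 1-Lipschitz properties in CSW's Remark 3.

**Remark 2.** The distribution constructed in the proof is concentrated on $\operatorname{cl}(v(X))\cup\{-\infty\}$, where $\operatorname{cl}$ denotes closure. The same construction therefore gives the refinement (b′) in CSW's Remark 2.

## Appendix A Proof of Theorem 1

### Proof that (b) implies (a)

Fix $x\in X$ and $p\in\Delta^0(X)$ with $\int v\,\mathrm dp\ge v(x)$, and let $m$ be the largest value of $v$ on the support of $p$. For $k\in[-\infty,+\infty)$, put

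$$
D(k):=\int\max\{v(y),k\}\,p(\mathrm dy)-\max\{v(x),k\}.
$$

The integral is at least $\int v\,\mathrm dp$. It is also at least $k$, strictly so if $k<m$. Hence $D\ge0$, and by (b),

$$
\alpha\left(\int u\,\mathrm dp-u(x)\right)=\int D\,\mathrm dF\ge0.
$$

If $\int v\,\mathrm dp>v(x)$, then $D>0$ on $[-\infty,m)$. That set has positive probability under $F$, because $m>v(x)$ implies $m>\underline{\inf}\,v(X)$. The displayed inequality is then strict, so (1) holds. ∎

### Proof that (a) implies (b)

Neither property is affected by multiplying $u$ by a positive constant, so assume that $L=1$.

**Step 1: every alternative is optimal at some price.** Whenever $v(x)<v(y)$, write

$$
\sigma(x,y):=\frac{u(y)-u(x)}{v(y)-v(x)}.
$$

These slopes are strictly positive by (1), applied to degenerate lotteries, and are at most $1$ since $L=1$.

Given $v(y)<v(x)<v(z)$, let $p$ put probabilities on $y$ and $z$ proportional to $1/[v(x)-v(y)]$ and $1/[v(z)-v(x)]$, respectively. Then $\int v\,\mathrm dp=v(x)$, while $\int u\,\mathrm dp-u(x)$ is a positive multiple of $\sigma(x,z)-\sigma(y,x)$. So $\sigma(y,x)\le\sigma(x,z)$ by (1).

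For each $x\in X$, let $s(x)\in[0,1]$ be the infimum of $\sigma(x,z)$ over all $z$ with $v(z)>v(x)$, or $1$ if there is no such $z$. Then

$$
\sigma(y,x)\le s(x)\ \text{ if }v(y)<v(x),\qquad s(x)\le\sigma(x,y)\ \text{ if }v(y)>v(x).
$$

Also $u(y)=u(x)$ if $v(y)=v(x)$, by the Lipschitz hypothesis. In all three cases,

$$
s(x)\,v(y)-u(y)\le s(x)\,v(x)-u(x).\tag{4}
$$

**Step 2: the representation.** Define

$$
g(t):=\sup_{y\in X}\,[t\,v(y)-u(y)]\quad\text{for }t\in[0,1].
$$

Fix any $x\in X$, and write $s:=s(x)$. By (4), $g(s)=s\,v(x)-u(x)$. Consequently

$$
g(1)\le g(s)+(1-s)\sup v(X)<+\infty,
$$

so section 2.3 applies. Regard the increasing function $K:=g^+$ as a random variable on $[0,1)$ with Lebesgue measure, and let $F$ be its extended CDF. Neither $K$ nor $F$ depends on $x$.

For every $t\in[0,1]$, we have $g(t)\ge t\,v(x)-u(x)=g(s)+(t-s)\,v(x)$. By the definition and monotonicity of $g^+$, it follows that

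$$
K\le v(x)\ \text{ on }[0,s)\qquad\text{and}\qquad K\ge v(x)\ \text{ on }[s,1).\tag{5}
$$

Hence by (2),

$$
\begin{aligned}
\int\max\{v(x),k\}\,F(\mathrm dk)&=s\,v(x)+\int_s^1K(t)\,\mathrm dt\\
&=s\,v(x)+g(1)-g(s)=u(x)+g(1).
\end{aligned}
$$

This is the equation in (b), with $\alpha=1$ and $\beta=g(1)$.

**Step 3: positivity.** Fix a real $k>\underline{\inf}\,v(X)$. By (5), $F(k)\ge s(x)$ whenever $v(x)\le k$, so it is enough to find such an $x$ with $s(x)>0$. If $v$ is constant, then $s\equiv1$ and there is nothing to show. Otherwise, let $a$ and $b$ be as in section 2, with $A=v(X)$.

If $k>b$, then there is an $x$ with $a<v(x)<k$, and hence a $y$ with $v(y)<v(x)$. So $s(x)\ge\sigma(y,x)>0$.

If $k\le b$, then $\underline{\inf}\,A<b$, which forces $b\in A$ and $a=\underline{\inf}\,A<k$. Since $a<b$, also $a\in A$. Thus $a=v(x)$ and $b=v(y)$ are the two lowest values of $v$, for some $x,y\in X$. For any $z$ with $v(z)>b$, the slope $\sigma(x,z)$ is a weighted average of $\sigma(x,y)$ and $\sigma(y,z)$, and $\sigma(y,z)\ge\sigma(x,y)$ by step 1. So $s(x)=\sigma(x,y)>0$. ∎

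## Appendix B Proofs of Remarks 1 and 2

*Proof of Remark 1.* The proof that (b) implies (a) used neither boundedness nor the Lipschitz hypothesis. Property (b) also implies (3), because each map $\ell\mapsto\max\{\ell,k\}$ is 1-Lipschitz and lies above the identity.

Conversely, assume (a) and (3), and replace $u$ by $\alpha u$. Then (3) says that $g(1)<+\infty$ and that we may take $L=1$. Appendix A used boundedness only to show that $g(1)<+\infty$, so its argument delivers (b). ∎

*Proof of Remark 2.* Since $g$ is convex, for all but countably many $t\in(0,1)$, either $g(t)=+\infty$, or $g$ is finite near $t$ and differentiable at $t$. In the first case, $K(t)=-\infty$. In the second, choose $y_n\in X$ with $t\,v(y_n)-u(y_n)\to g(t)$. For small $h$ of either sign, the definition of $g$ gives

$$
g(t+h)-g(t)\ge\limsup_{n\to\infty}\,h\,v(y_n).
$$

Dividing by $h$ and letting $h\to0$ from each side yields $\limsup_n v(y_n)\le K(t)\le\liminf_n v(y_n)$. So $K(t)\in\operatorname{cl}(v(X))$. ∎
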